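\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{prob}{Problem}

\def\d{\partial}
\def\M{\mathfrak{M}}
\def\Aut{\mathrm{Aut}}
\def\TAut{\mathrm{TAut}}
\def\IA{\mathrm{IA}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\Proof{{\sl Proof.}\ }

\title[Tangent algebras and approximately tame automorphisms]{Tangent Lie Algebras and Approximately Tame Automorphisms in Arbitrary Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shestakov and Umirbaev proved, for four classes of varieties, that the tangent Lie algebra of the automorphism group of a free algebra consists of derivations with constant divergence. They asked whether this holds in every variety. We give a counterexample and characterize the varieties in which it holds. For every variety we determine the tangent algebras of the full and of the tame automorphism group up to adjoining variables. An automorphism becomes approximately tame after adjoining variables if and only if a logarithmic determinant of its Jacobian matrix vanishes, and then two variables suffice. Under the Capelli identities of order $h+1$, no new variables are needed in rank at least $h+2$. Neither bound can be lowered in general. In particular, every automorphism of a free associative or a free Poisson algebra is approximately tame after adjoining two variables. The Anick automorphism and its Poisson analogue are approximately tame already in rank three.
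\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\M$ be a variety of algebras over a field $K$ of characteristic zero, and let $A$ be its free algebra in the variables $x_1,\ldots,x_n$. An automorphism of $A$ is {\em elementary} if it replaces one variable $x_i$ by $\alpha x_i+f$, where $0\neq\alpha\in K$ and $f$ does not involve $x_i$, and fixes the other variables. Such automorphisms generate the {\em tame} subgroup $\TAut(A)$ of $\Aut(A)$. An automorphism is {\em approximately tame} if it is a limit of tame ones in the power series topology. Otherwise it is {\em absolutely wild}.

In 1983 Anick \cite{Anick} showed that polynomial algebras have no absolutely wild automorphisms, although wild ones exist in rank three \cite{SU04}. In 1993 Bryant and Drensky \cite{BD-dense} proved the same for free metabelian Lie algebras of rank at least four. In rank three their statement fails by an example of Drensky \cite{Drensky}.

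Shestakov and Umirbaev \cite{SU} attached to a group $H$ of automorphisms a graded Lie algebra of derivations $T(H)$, its {\em tangent algebra}. They proved \cite[Theorem 2]{SU} that
\begin{equation}\label{incl}
T(\Aut(A))\subseteq \widetilde{\mathrm{SDer}}(A)
\end{equation}
if $\M$ is a Nielsen--Schreier variety or the variety of associative, of associative and commutative, or of metabelian Lie algebras. The right-hand side is the space of derivations with constant divergence. The divergence takes values in $U/([U,U]+\mathrm{Rad}(U))$, where $U$ is the universal multiplicative enveloping algebra of $A$. They asked three questions.
\begin{enumerate}
\item Does (\ref{incl}) hold in every variety \cite[Problem 2]{SU}?
\item Are the wild Anick automorphism \cite{U07} and its Poisson analogue \cite{SZ} approximately tame \cite[Section 1]{SU}?
\item Are all automorphisms of free associative and free Poisson algebras of rank $n\geq 3$ approximately tame \cite[Problem 1]{SU}?
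\end{enumerate}

We answer the first question in the negative (Theorem \ref{counter}) and find the correct form of (\ref{incl}). The radical has to be replaced by the span of the traces of nilpotent matrices over $U$. With this change the inclusion holds in every variety (Theorem \ref{upper}), and it is an equality up to adjoining variables (Theorem \ref{stable}). For the tame group the right condition is that the trace of the Jacobian matrix lies in $[U,U]$.

In fixed rank we consider varieties satisfying the Capelli identities of order $h+1$, for example the variety generated by any algebra of dimension $h$. For $n\geq h+2$ we determine $T(\TAut(A))$ in all degrees and prove the inclusion {\em opposite} to (\ref{incl}) (Theorem \ref{capelli}). For associative varieties of this kind we also determine $T(\Aut(A))$ when $n$ is large.

These results lead to a criterion for approximate tameness in terms of one invariant $\Delta(\phi)\in U/[U,U]$ (Theorem \ref{approx}). The cases $h=1$ and $h=2$ include Anick's theorem for $n\geq3$ and the theorem of Bryant and Drensky for $n\geq4$. The criterion answers the second question affirmatively. It answers the third affirmatively after adjoining two variables. We do not settle the third question in the original rank; Problem \ref{open} states what is missing.

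The study of tangents as $GL_n(K)$-modules goes back to \cite{Anick,BD-dense}. Traces modulo commutators were used as obstructions in \cite{BD-obstr}, and recently in \cite{U26}. On the side of derivations, the closest earlier results are due to Satoh \cite{Satoh} and Powell \cite{Powell}. They compare the kernel of the trace with the Lie algebra generated by all derivations of degree one. Satoh treats free Lie algebras in degree at most $n-2$. Powell treats binary operads up to adjoining a bounded number of variables, three in the Lie case and four in the associative case. Our Lemma \ref{key} is an argument with spare variables of the same kind, applied to elementary derivations; compare also \cite{Smith}. The invariant $\Delta$ is a form of the classical logarithmic determinant on $K_1$.

The paper is organized as follows. Section 2 recovers the closure of a group from its tangent algebra. Section 3 gives upper bounds for tangent algebras and the counterexample to (\ref{incl}). Section 4 gives the matching lower bounds. Section 5 treats approximately tame automorphisms, and Section 6 shows that the bounds on the number of variables are sharp.

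\section{Tangent Lie algebras and closures}

We allow $\M$ to have any finite set of multilinear operations of arity at least two. The free algebra is graded, $A=A_0\oplus A_1\oplus\ldots$, and $A_1$ has basis $x_1,\ldots,x_n$. As in \cite{SU}, $A_0=K\cdot1$ in the unital case and $A_0=0$ otherwise. We write $A^{(n)}$ when the rank matters. Automorphisms of $A^{(n)}$ are extended to $A^{(m)}$, $m\geq n$, by fixing the new variables. Derivations are extended by sending the new variables to zero.

Let $L_k$ be the space of derivations $f_1\d_1+\ldots+f_n\d_n$ with all $f_i\in A_{k+1}$. For $k\geq1$, let $G(k)$ be the group of continuous automorphisms of the completion of $A$ which send each $x_i$ to $x_i$ plus terms of degree greater than $k$. Put $\IA(k)=G(k)\cap\Aut(A)$. The map
\[
\exp:\prod_{j\geq k}L_j\to G(k)
\]
is bijective, and products are given by the Campbell--Hausdorff formula. For $\phi\in G(k)$ let $T_k(\phi)\in L_k$ be the component of degree $k$ of $\log\phi$. It sends $x_i$ to the component of degree $k+1$ of $\phi(x_i)$.

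Let $H$ be $\Aut(A)$ or $\TAut(A)$. Set
\[
V_k(H)=\{T_k(\phi)\mid\phi\in H\cap\IA(k)\},\qquad k\geq1 .
\]
The tangent algebra is $T(H)=L_{-1}\oplus L_0\oplus V_1(H)\oplus V_2(H)\oplus\ldots$. Each $V_k(H)$ is a vector space invariant under $GL_n(K)$, and
\begin{equation}\label{brackets}
[L_0,V_k(H)]\subseteq V_k(H),\qquad [V_i(H),V_j(H)]\subseteq V_{i+j}(H).
\end{equation}
These are Lemmas 1--3 of \cite{SU}, whose proofs do not depend on the set of operations.

Denote by $\overline H$ the closure of $H\cap\IA(1)$ in $G(1)$. An automorphism $\phi$ is approximately tame if for every $k$ there is a tame $\psi$ with $\phi\psi^{-1}\in\IA(k)$. For $\phi\in\IA(1)$ this means that $\phi\in\overline{\TAut(A)}$.

\begin{lm}\label{closure}
An element $\phi\in G(1)$ belongs to $\overline H$ if and only if every homogeneous component of $\log\phi$ belongs to $T(H)$.
\end{lm}
\Proof Write $V_k=V_k(H)$. Clearly $T_k(\overline H\cap G(k))=V_k$. We first show that $\exp D\in\overline H$ for $D\in V_k$. Suppose that $i>k$ and that $\psi\in\overline H$ satisfies
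\[
\log\psi=D+E+\ldots,\qquad E\in L_i,
\]
where dots denote terms of degree greater than $i$. Such a $\psi$ exists for $i=k+1$. Conjugating $\psi$ by the scalar automorphism $2\,\mathrm{Id}$ gives $\psi'\in\overline H$ with $\log\psi'=2^kD+2^iE+\ldots$. Then
\[
\log(\psi'\psi^{-2^k})=(2^i-2^k)E+\ldots,
\]
so $E\in V_i$. Choose $\chi\in\overline H\cap G(i)$ with $T_i(\chi)=-E$. Then $\log(\psi\chi)=D+\ldots$, and we may repeat the argument with $i+1$. In the limit we get $\exp D\in\overline H$.

By (\ref{brackets}), $\exp(\prod_kV_k)$ is a closed subgroup of $G(1)$. This group and $\overline H$ have the same leading terms $V_k$, and both contain $\exp V_k$ for all $k$. So each of them consists of the convergent products $\cdots\exp(D_2)\exp(D_1)$ with $D_k\in V_k$. $\Box$

\section{Jacobian matrices, traces, and divergence}

The universal multiplicative enveloping algebra $U=U^{(n)}$ of $A$ can be identified with the space of elements of the free algebra on $x_1,\ldots,x_n,y$ that are linear in $y$. For $m\in U$ we write $m\cdot a$ for the result of substituting $a$ for $y$. The product in $U$ is given by $mm'\cdot y=m\cdot(m'\cdot y)$. We say that $m$ has degree $k$ if $m\cdot y$ has degree $k+1$, so that $U_0=K$. The operators of left and right multiplication by $a$ are denoted by $l_a$ and $r_a$.

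The Fox derivatives $\d f/\d x_j\in U$ of $f\in A$ are defined by the rule that $(y\d_j)(f)=(\d f/\d x_j)\cdot y$. The Jacobian matrix of an endomorphism or a derivation $\phi$ is $J(\phi)=[\d\phi(x_i)/\d x_j]$. For endomorphisms we have the chain rule
\begin{equation}\label{chain}
J(\phi\psi)=\phi(J(\psi))J(\phi).
\end{equation}

Put $\overline U=U/[U,U]$. Traces of matrices are taken in $\overline U$ unless we say otherwise. For a derivation $D$ put $\tr(D)=\Tr\,J(D)\in\overline U$. The map $\tr$ commutes with the action of $GL_n(K)$. Consider two subspaces of $\overline U$:
\begin{itemize}
\item the image $R$ of the Jacobson radical $\mathrm{Rad}(U)$;
\item the span $N$ of the traces of nilpotent matrices of all sizes over $U$.
\end{itemize}
The radical and $N$ are invariant under the scalar automorphisms, so they are graded. Neither has a component of degree zero. If $m\in\mathrm{Rad}(U)$ is homogeneous, then $1-m$ is invertible in the graded algebra $U$, and so $m$ is nilpotent. Hence $R\subseteq N$. For $k\geq1$ define
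\begin{gather*}
Z_k=\{D\in L_k\mid\tr(D)=0\},\qquad S_k=\{D\in L_k\mid\tr(D)\in R\},\\
W_k=\{D\in L_k\mid\tr(D)\in N\}.
\end{gather*}
Then $Z_k\subseteq S_k\subseteq W_k$ are $GL_n(K)$-modules. In the notation of \cite{SU},
\[
\widetilde{\mathrm{SDer}}(A)=L_{-1}\oplus L_0\oplus S_1\oplus S_2\oplus\ldots.
\]

For $s\leq n$, sending $x_{s+1},\ldots,x_n$ to zero gives a retraction $U^{(n)}\to U^{(s)}$. It maps commutators to commutators, the radical into the radical, and nilpotent matrices to nilpotent matrices. Therefore $\overline U{}^{(s)}\subseteq\overline U{}^{(n)}$ and
\begin{equation}\label{retract}
R^{(n)}\cap\overline U{}^{(s)}\subseteq R^{(s)},\qquad N^{(n)}\cap\overline U{}^{(s)}=N^{(s)}.
\end{equation}

Let $\varepsilon$ be the derivation of $U$ which multiplies $U_k$ by $k$. For an invertible matrix $M$ over $U$, or over its completion, define
\[
\Delta(M)=\Tr\big(M^{-1}\varepsilon(M)\big).
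\]

\begin{lm}\label{det}
(a) $\Delta(MM')=\Delta(M)+\Delta(M')$, and $\Delta$ vanishes on elementary matrices and on $GL_q(K)$. In particular, $\Delta$ factors through $K_1(U)$.

(b) If the constant term of $M$ is $I$, then $\Delta(M)=\varepsilon(\Tr\log M)$.

(c) $N$ is spanned by the elements $\Delta(M)$ with $M\in GL_q(U)$, $q\geq1$.
\end{lm}
\Proof Statement (a) follows from the Leibniz rule and the cyclic invariance of the trace. Statement (b) follows from $\varepsilon(\Tr X^j)=j\,\Tr(X^{j-1}\varepsilon(X))$.

For (c), let $M=\sum_kM_k$ be the homogeneous decomposition of $M\in GL_q(U)$. The matrix $M(t)=\sum_kM_kt^k$ is invertible over $U[t]$. We apply Higman's linearization (see \cite{BHS}). After adding an identity block and multiplying by $M_0^{-1}$ and by elementary matrices, $M(t)$ takes the form $I+tX$ with $X$ a matrix over $U$. Since $I+tX$ is invertible, $X$ is nilpotent. The homomorphism $P\mapsto\Tr(P^{-1}\,dP/dt)$ does not change under these operations. Putting $t=1$, we obtain
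\[
\Delta(M)=\Tr\big((I+X)^{-1}X\big)\in N .
\]
Conversely, let $X$ be nilpotent. Then $\Delta(I+cX)$ is a polynomial in $c\in K$ whose linear coefficient is $\varepsilon(\Tr X)$. So $\varepsilon(\Tr X)$ lies in the span of the values of $\Delta$. This span is invariant under the scalar automorphisms and hence graded. As $\Tr X$ has no constant term, it lies in the span too. $\Box$

For $\phi\in\Aut(A)$ or $\phi\in G(1)$ put $\Delta(\phi)=\Delta(J(\phi))$. This function is continuous on $G(1)$.

\begin{lm}\label{inv}
(a) If $\phi\in\Aut(A)$ and $\psi$ is tame, then $\Delta(\phi\psi)=\Delta(\phi)$. The same holds for $\phi\in G(1)$ and $\psi\in\overline{\TAut(A)}$.

(b) If $\phi\in G(k)$, then $\Delta(\phi)=k\,\tr(T_k(\phi))+(\text{terms of degree}>k)$.
\end{lm}
\Proof The group generated by the elementary matrices and $GL_n(K)$ is stable under automorphisms of $U$. It contains the Jacobian matrices of elementary automorphisms. By (\ref{chain}) it contains $J(\psi)$ for every tame $\psi$. Thus $\Delta(\phi(J(\psi)))=0$, and (a) follows from (\ref{chain}), Lemma \ref{det}(a), and continuity. For (b), note that $J(\phi)=I+J(T_k(\phi))$ modulo terms of degree greater than $k$. $\Box$

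\begin{theor}\label{upper}
In every variety, for all $n$ and all $k\geq1$,
\[
V_k(\TAut(A))\subseteq Z_k,\qquad V_k(\Aut(A))\subseteq W_k .
\]
\end{theor}
\Proof We have $\Delta(\phi)=0$ for tame $\phi$ by Lemma \ref{inv}(a), and $\Delta(\phi)\in N$ for every automorphism $\phi$ by Lemma \ref{det}(c). Now apply Lemma \ref{inv}(b). $\Box$

\begin{pr}\label{nzero}
We have $N=0$ in the varieties of associative algebras, of associative and commutative algebras, of Poisson algebras, and of metabelian Lie algebras. In particular, (\ref{incl}) holds for free Poisson algebras.
\end{pr}
\Proof Suppose first that $U$ is the enveloping algebra of a positively graded Lie algebra $\mathfrak m$ with finite-dimensional components. Fix $k$ and put $\mathfrak n=\mathfrak m/\mathfrak m_{>k}$. The graded homomorphism $U\to U(\mathfrak n)$ is bijective in degrees at most $k$, and it commutes with $\Delta$. Since $\mathfrak n$ is finite-dimensional, $K_1(U(\mathfrak n))=K_1(K)$ by Quillen's theorem on filtered rings \cite[\S6]{Quillen}. So $\Delta$ vanishes over $U(\mathfrak n)$, and Lemma \ref{det}(c) gives $N_k=0$.

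This covers the first three varieties. Let $\mathfrak l$ be the free Lie algebra of rank $n$. For associative algebras, $\mathfrak m=\mathfrak l\oplus\mathfrak l$. For polynomial algebras, $\mathfrak m$ is abelian. The free Poisson algebra is the symmetric algebra $S(\mathfrak l)$, and $U=S(\mathfrak l)\otimes U(\mathfrak l)$ as a vector space (see \cite{U12}). Here $\mathfrak m$ consists of the brackets with, and the multiplications by, elements of $\mathfrak l$. It is the semidirect product of $\mathfrak l$ with its adjoint module.

In the metabelian case, let $c$ lie in the derived algebra and let $m\in U$ have positive degree. Then $l_cm=0$, so $ml_c=[m,l_c]$. Also $l_c$ itself is a sum of commutators. Hence the commutator ideal of $U$ equals $[U,U]$, and $\overline U$ is a polynomial algebra. A nilpotent matrix over it has trace zero. $\Box$

In general $N$ is larger than $R$. Let $Q$ be the algebra with basis $a,e,f$ whose only nonzero products of basis elements are
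\[
ae=f,\qquad af=fa=e .
\]
Write $[x,y]=xy-yx$. Then $[Q,Q]=Kf$ and $[f,Q]=0$, so $Q$ satisfies the identity $[[x,y],z]=0$. This remains true after adjoining an identity element, which we do in the unital case.

\begin{theor}\label{counter}
Let $\M$ be any variety which contains $Q$ and satisfies $[[x,y],z]=0$. Then (\ref{incl}) fails for every $n\geq2$.
\end{theor}
\Proof Put $\rho=l_{x_2}-r_{x_2}$. The identity gives $\rho^2=0$. Therefore
\[
\phi=(x_1+[x_2,x_1],x_2,\ldots,x_n)
\]
is an automorphism, with inverse $(x_1-[x_2,x_1],x_2,\ldots,x_n)$. Its tangent is $[x_2,x_1]\d_1$, and the trace of the tangent is the class of $\rho$.

Suppose that $\rho\in[U,U]+\mathrm{Rad}(U)$. Both summands are graded and $[U,U]$ has no component of degree one, so $\rho\in\mathrm{Rad}(U)$. Then the homogeneous element $\rho\,r_{x_2}$ of the radical is nilpotent. But for $x_2=a$ this operator sends $f\in Q$ to $[a,fa]=[a,e]=f$, a contradiction. $\Box$

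\section{Description of the tangent algebras}

Let $B=A^{(s)}\subseteq A=A^{(n)}$. Call a derivation $D$ of $A$ {\em split over $B$} if
\[
D(x_i)\in B\quad(i\leq s),\qquad D(x_j)=\sum_{p>s}m_{jp}\cdot x_p\quad(j>s),
\]
where $m_{jp}\in U^{(s)}$.

\begin{lm}\label{key}
Let $n\geq s+2$ and $k\geq1$. If $D\in L_k$ is split over $B$ and $\tr(D)=0$, then $D\in V_k(\TAut(A))$.
\end{lm}
\Proof We calculate modulo $V_k(\TAut(A))$. A homogeneous derivation $g\d_j$ of positive degree, with $g$ not involving $x_j$, is the tangent of an elementary automorphism. In particular $(m_{jp}\cdot x_p)\d_j\equiv0$ for $j\neq p$. For $i\leq s$ and $f\in B_{k+1}$, (\ref{brackets}) gives
\begin{equation}\label{first}
0\equiv[f\d_n,\,x_n\d_i]=f\d_i-\Big(\frac{\d f}{\d x_i}\cdot x_n\Big)\d_n .
\end{equation}
Let $s<j<n$, and let $m,m'\in U^{(s)}$ be homogeneous with degrees adding up to $k$. In the same way,
\begin{equation}\label{second}
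0\equiv[(m\cdot x_n)\d_j,\,(m'\cdot x_j)\d_n]=(m'm\cdot x_n)\d_n-(mm'\cdot x_j)\d_j .
\end{equation}
For $m'=1$ this says that $(m\cdot x_j)\d_j\equiv(m\cdot x_n)\d_n$ for all $m\in U^{(s)}_k$. Together with (\ref{first}) it yields
\[
D\equiv(\tau\cdot x_n)\d_n,\qquad\tau=\sum_{i\leq s}\frac{\d D(x_i)}{\d x_i}+\sum_{j>s}m_{jj}\in U^{(s)} .
\]
An index $j$ with $s<j<n$ exists. So (\ref{second}) also yields $([m',m]\cdot x_n)\d_n\equiv0$. The class of $\tau$ in $\overline U{}^{(s)}\subseteq\overline U{}^{(n)}$ is $\tr(D)=0$. Thus $\tau$ is a sum of such commutators $[m',m]$, and $D\equiv0$. $\Box$

Let $M=[m_{jp}]\in GL_q(U^{(s)})$ and $n\geq s+q$. Denote by $\phi_M$ the endomorphism of $A$ which sends $x_{s+j}$ to $\sum_pm_{jp}\cdot x_{s+p}$ for $1\leq j\leq q$ and fixes the other variables. We have $\phi_M\phi_{M'}=\phi_{M'M}$, so $\phi_M$ is an automorphism. Its Jacobian matrix is block triangular, and $\Delta(\phi_M)=\Delta(M)$.

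\begin{lm}\label{linear}
Suppose that $M$ has constant term $I$. The component $D_k$ of degree $k$ of $\log\phi_M$ is split over $B$ and lies in $V_k(\Aut(A))$. Moreover, $k\,\tr(D_k)$ is the component of degree $k$ of $\Delta(M)$.
\end{lm}
\Proof The derivation $\log\phi_M$ acts on $x_{s+1},\ldots,x_{s+q}$ by the matrix $\log M$ and kills the other variables. Apply Lemma \ref{closure} and Lemma \ref{det}(b). $\Box$

The assumption on the constant term is harmless, because $\Delta(M_0^{-1}M)=\Delta(M)$.

\begin{lm}\label{lower}
Let $D\in L_k$ be split over $B$, where $k\geq1$. Suppose that one of the following holds:

(a) $n\geq s+2$ and $D\in S_k$;

(b) $n\geq s+\max(q,2)$, and $\tr(D)$ is a linear combination of homogeneous components of elements of $\Delta(GL_q(U^{(s)}))$.

Then $D\in V_k(\Aut(A))$.
\end{lm}
\Proof In case (b), Lemma \ref{linear} gives a derivation $D'\in V_k(\Aut(A))$ which is split over $B$ and has the same trace as $D$. By Lemma \ref{key}, $D-D'\in V_k(\TAut(A))$.

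In case (a), by (\ref{retract}), $\tr(D)$ is the class of an element $m\in\mathrm{Rad}(U^{(s)})$ of degree $k$. Then $1+m$ is invertible, and the component of degree $k$ of $\Delta(1+m)$ is $k\,\tr(D)$. So (b) applies with $q=1$. $\Box$

\begin{theor}\label{stable}
Let $\M$ be any variety, and let $D$ be a homogeneous derivation of $A^{(n)}$ of degree $k\geq1$.

(a) $D\in V_k(\TAut(A^{(m)}))$ for some $m\geq n$ if and only if $D\in Z_k$. In this case one can take $m=n+2$.

(b) $D\in V_k(\Aut(A^{(m)}))$ for some $m\geq n$ if and only if $D\in W_k$. If $D\in S_k$, one can take $m=n+2$.

(c) The inclusion (\ref{incl}) holds in all ranks if and only if $N=R$ in all ranks.
\end{theor}
\Proof The conditions in (a) and (b) are necessary by Theorem \ref{upper} and (\ref{retract}). The extension of $D$ to $A^{(m)}$ is split over $A^{(n)}$. So they are sufficient by Lemmas \ref{key}, \ref{lower}, and \ref{det}(c).

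If $N=R$, then (\ref{incl}) follows from Theorem \ref{upper}. Conversely, assume (\ref{incl}) in all ranks and let $M\in GL_q(U^{(s)})$. By Lemma \ref{linear}, $\Delta(M)\in R^{(s+q)}$. Then $\Delta(M)\in R^{(s)}$ by (\ref{retract}), and $N^{(s)}=R^{(s)}$ by Lemma \ref{det}(c). $\Box$

We now remove the new variables. The variety $\M$ satisfies the {\em Capelli identities of order $h+1$} if every multilinear element which is alternating in $h+1$ of its variables vanishes in $\M$. In this case every irreducible $GL_n(K)$-submodule of $A$ has a Young diagram with at most $h$ rows.

These identities hold in the variety generated by an algebra of dimension at most $h$. For a suitable $h$ they hold in the variety generated by any finitely generated associative PI-algebra \cite{Kemer}. One can take $h=1$ for polynomial algebras. One can take $h=2$ for metabelian Lie algebras, whose components of degree $j\geq2$ have the diagram $(j-1,1)$.

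\begin{theor}\label{capelli}
Let $\M$ satisfy the Capelli identities of order $h+1$, and let $n\geq h+2$. Then for all $k\geq1$
\begin{equation}\label{main}
V_k(\TAut(A))=Z_k,\qquad S_k\subseteq V_k(\Aut(A))\subseteq W_k .
\end{equation}
If, in addition, $U^{(h)}$ has stable rank at most $q$ and $n\geq h+q$, then
\[
V_k(\Aut(A))=W_k\quad\text{for all }k\geq1 .
\]
In an arbitrary variety, (\ref{main}) holds for $1\leq k\leq n-2$.
\end{theor}
\Proof The upper bounds are Theorem \ref{upper}. All the spaces involved are submodules of the completely reducible $GL_n(K)$-module $L_k\simeq A_1^*\otimes A_{k+1}$. So it is enough to prove the lower bounds for a highest weight vector $D$.

Let $\lambda=(\lambda_1\geq\ldots\geq\lambda_n)$ be the weight of $D$. This means that $D(x_i)$ has multidegree $\lambda+e_i$, where $e_i$ is the $i$th unit vector. By Pieri's rule, $\lambda=\mu-e_i$ for some $i$ and some highest weight $\mu$ of $A_{k+1}$.

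If $\lambda_n=-1$, then $D=f\d_n$ with $f$ not involving $x_n$. Thus $D\in V_k(\TAut(A))$.

Otherwise $\lambda$ is a partition of $k$ contained in $\mu$. It has at most $s$ nonzero parts, where $s=h$ under the Capelli identities and $s=k$ in an arbitrary variety. The multidegrees of the elements $D(x_i)$ show that $D$ is split over $A^{(s)}$. In both cases $n\geq s+2$. Now Lemma \ref{key} applies if $D\in Z_k$, and Lemma \ref{lower}(a) applies if $D\in S_k$.

Finally, let $D\in W_k$ and $s=h$. Then $\tr(D)\in N^{(h)}$ by (\ref{retract}). If $U^{(h)}$ has stable rank at most $q$, then $GL_q(U^{(h)})$ maps onto $K_1(U^{(h)})$ \cite{Bass}. By Lemma \ref{det}, $N^{(h)}$ is spanned by $\Delta(GL_q(U^{(h)}))$, and Lemma \ref{lower}(b) applies. $\Box$

\begin{co}\label{exact}
Let $\M$ be a variety of associative algebras satisfying a system of Capelli identities, or the variety generated by a finite-dimensional Lie algebra. For all sufficiently large $n$,
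\[
T(\Aut(A))=L_{-1}\oplus L_0\oplus W_1\oplus W_2\oplus\ldots.
\]
\end{co}
\Proof In both cases $U^{(h)}$ is finitely generated. In the associative case it is a quotient of the tensor product of $A^{(h)}$ and its opposite algebra, with identity elements adjoined if necessary. So it is a PI-algebra by Regev's theorem \cite{Regev}. In the Lie case it embeds in a matrix algebra over a polynomial ring. A finitely generated PI-algebra has finite stable rank \cite{Stafford}, so Theorem \ref{capelli} applies. $\Box$

\begin{co}
Let $\M$ satisfy the Capelli identities of order $h+1$, and let $n\geq h+2$. If $U/\mathrm{Rad}(U)$ is commutative, then
\[
T(\Aut(A))=\widetilde{\mathrm{SDer}}(A).
\]
This applies to the variety generated by a finite-dimensional solvable Lie algebra, or by an algebra of upper triangular matrices.
\end{co}
\Proof The algebra $U/\mathrm{Rad}(U)$ is commutative and reduced, so nilpotent matrices over it have trace zero. Hence $N=R$ and $W_k=S_k$. In the examples, the multiplication operators are simultaneously triangular over the algebraic closure of $K$. So the commutator ideal of $U$ is nilpotent. $\Box$

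\section{Approximately tame automorphisms}

\begin{theor}\label{approx}
Let $\M$ be any variety and $\phi\in\Aut(A^{(n)})$, $n\geq2$. The following conditions are equivalent:

(i) $\phi$ is approximately tame in $A^{(m)}$ for some $m\geq n$;

(ii) $\phi$ is approximately tame in $A^{(n+2)}$;

(iii) $\Delta(\phi)=0$.

They imply that $\phi\psi^{-1}\in\IA(n-1)$ for some $\psi\in\TAut(A^{(n)})$. They imply that $\phi$ is approximately tame in $A^{(n)}$ itself in each of the following cases:

(a) $\M$ satisfies the Capelli identities of order $h+1$ and $n\geq h+2$;

(b) $\phi=\phi_M$, where $M\in GL_q(U^{(n-q)})$ and $q\geq2$.
\end{theor}
\Proof Clearly (ii) implies (i). Assume (i), and choose a tame $\psi$ with $\phi\psi^{-1}\in\IA(k)$ in rank $m$. By Lemma \ref{inv}, $\Delta(\phi)=\Delta(\phi\psi^{-1})$ has no terms of degree less than $k$. As $k$ is arbitrary, (iii) follows.

Assume (iii). The constant term of $J(\phi)$ is invertible, so the affine part $\alpha$ of $\phi$ is a tame automorphism. Replacing $\phi$ by $\phi\alpha^{-1}$, we may assume that $\phi\in\IA(1)$. Put $H=\TAut(A^{(n+2)})$.

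We construct elements $\phi_k\in G(k)$ of rank $n$ with $\Delta(\phi_k)=0$, starting from $\phi_1=\phi$. Given $\phi_k$, put $D_k=T_k(\phi_k)$. By Lemma \ref{inv}(b), $D_k\in Z_k$. By Theorem \ref{stable}(a) and Lemma \ref{closure}, $\exp D_k\in\overline H$. The element $\phi_{k+1}=\phi_k\exp(-D_k)$ again has rank $n$, and it lies in $G(k+1)$. Lemma \ref{inv}(a), applied in rank $n+2$, gives $\Delta(\phi_{k+1})=0$. Since
\[
\phi=\phi_{k+1}\exp(D_k)\cdots\exp(D_1)
\]
for all $k$, we get $\phi\in\overline H$. This proves (ii).

Now take $H=\TAut(A^{(n)})$ and use Theorem \ref{capelli} in place of Theorem \ref{stable}. In any variety the steps $k\leq n-2$ go through, which gives the statement about $\IA(n-1)$. In case (a) all the steps go through.

In case (b), we may multiply by a linear automorphism and assume that $M$ has constant term $I$. By Lemma \ref{linear}, the components of $\log\phi_M$ are split over $A^{(n-q)}$ and have trace zero. They lie in $T(H)$ by Lemma \ref{key}. Hence $\phi_M\in\overline H$ by Lemma \ref{closure}. $\Box$

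If $N=0$, then condition (iii) holds for every automorphism, by Lemma \ref{det}(c). If $N^{(s)}\neq0$, then some $\phi_M$ has $\Delta(\phi_M)\neq0$ and stays absolutely wild in all larger ranks. By Proposition \ref{nzero}, case (a) contains the theorems of Anick for $n\geq3$ and of Bryant and Drensky for $n\geq4$. We also obtain the following two statements.

\begin{co}\label{asspois}
Every automorphism $\phi$ of a free associative algebra or a free Poisson algebra of rank $n\geq2$ is approximately tame in rank $n+2$. In rank $n$, there is a tame automorphism $\psi$ with $\phi\psi^{-1}\in\IA(n-1)$.
\end{co}

\begin{co}\label{anick}
The Anick automorphism
\[
(x+z(xz-zy),\ y+(xz-zy)z,\ z)
\]
of the free associative algebra of rank three is approximately tame. So is the Shestakov--Zhang automorphism
\[
(x+\{z,xz-\{z,y\}\},\ y+(xz-\{z,y\})z,\ z)
\]
of the free Poisson algebra of rank three.
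\end{co}
\Proof Both automorphisms fix $z$ and are linear in $x,y$. After renumbering the variables they have the form $\phi_M$ with $M\in GL_2(U^{(1)})$. Apply Theorem \ref{approx}(b) and Proposition \ref{nzero}. $\Box$

\section{Absolutely wild automorphisms in small rank}

The number $n+2$ in Theorems \ref{stable} and \ref{approx} cannot be replaced by $n+1$. Likewise, the bound $n\geq h+2$ in Theorems \ref{capelli} and \ref{approx} cannot be replaced by $n\geq h+1$. One example shows both.

\begin{pr}
Let $\M$ be the variety of metabelian Lie algebras, so that $h=2$, and let $c=[x_1,x_2]$. The automorphism
\[
\phi=(x_1+[c,x_1],\ x_2+[c,x_2])
\]
of $A^{(2)}$ satisfies $\Delta(\phi)=0$, but it is absolutely wild in $A^{(3)}$.
\end{pr}
\Proof We have $\Delta(\phi)=0$ by Proposition \ref{nzero}. The tangent of $\phi$ is $D=[c,x_1]\d_1+[c,x_2]\d_2$, and
\[
\sum_{i=1}^2\frac{\d[c,x_i]}{\d x_i}=2l_c-\sum_{i=1}^2l_{x_i}\frac{\d c}{\d x_i}=2l_c+l_{x_1}l_{x_2}-l_{x_2}l_{x_1}=3l_c .
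\]
The congruence (\ref{first}) needs only one spare variable. It gives $D\equiv3[c,x_3]\d_3$ modulo $V=V_2(\TAut(A^{(3)}))$. So the inner derivation $\mathrm{ad}\,c$ of $A^{(3)}$ satisfies
\[
\mathrm{ad}\,c=D+[c,x_3]\d_3\equiv\tfrac43D .
\]
Drensky's automorphism $\exp(\mathrm{ad}\,c)$ of $A^{(3)}$ is absolutely wild \cite{Drensky} (see \cite[Section 4]{SU}). By Lemma \ref{closure}, $\mathrm{ad}\,c\notin V$. Hence $D\notin V$, and $\phi$ is absolutely wild in $A^{(3)}$. $\Box$

The Bergman automorphism $\beta=(x_1+[x_1,x_2]^2,x_2)$, in the variety generated by $M_2(K)$, is absolutely wild in rank two \cite[Lemma 10]{SU}. This too depends on the rank.

\begin{pr}
The automorphism $\beta$ is approximately tame in rank four.
\end{pr}
\Proof Put $c=[x_1,x_2]$. The matrix $J(\beta)$ is triangular with diagonal entries $1+m$ and $1$, where
\[
m=(l_c+r_c)(r_{x_2}-l_{x_2}).
\]
The element $m\cdot y=c[y,x_2]+[y,x_2]c$ is central, being a linearization of the central polynomial $c^2$. So $m^2=0$, and $\Delta(\beta)$ is the class of $3m$.

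Left multiplications commute with right multiplications. Hence, for $u=r_{x_2}-l_{x_2}$,
\[
l_cu=[l_{x_1},\,l_{x_2}]u=[l_{x_1}u,\,l_{x_2}],\qquad r_cu=[r_{x_2},\,r_{x_1}]u=[r_{x_2},\,r_{x_1}u].
\]
Thus $m\in[U,U]$ and $\Delta(\beta)=0$. Apply Theorem \ref{approx}. $\Box$

We end with what remains open. The proof of Theorem \ref{capelli} shows, in every variety, that $V_k(\TAut(A))$ contains each irreducible submodule of $Z_k$ whose highest weight satisfies $\lambda_{n-1}=0$ or $\lambda_n=-1$. By the proof of Theorem \ref{approx}, a positive answer to the next question would settle the associative case of \cite[Problem 1]{SU}.

\begin{prob}\label{open}
Let $A$ be the free associative algebra of rank $n\geq3$. Does $V_k(\TAut(A))$ also contain the irreducible submodules of $Z_k$ whose highest weight is a partition with $n-1$ or $n$ nonzero parts?
\end{prob}

\end{document}
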